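# Classical chaos of a quantum chaotic $SU(3)$ system on all six-dimensional phase spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a model Hamiltonian on $\mathfrak{su}_3^*$, previously known to be meromorphically nonintegrable on one symplectic leaf for one pair of couplings, has horseshoes and positive topological entropy on every six-dimensional leaf for all nonzero real couplings. We extend this to complex couplings and to a wide class of quadratic Hamiltonians conserving the hypercharge.

MSC 37J30, 37C29, 70H07, 53D17

## 1 Introduction

The conjecture of Bohigas, Giannoni and Schmit [1] relates random-matrix statistics of a quantum spectrum to chaos in the classical limit. In most models used to test it, the classical chaos is itself known only numerically.

Collective models of three-level atoms are an attractive test case, since one quantum Hamiltonian has classical limits of different dimensions [2]. Gnutzmann, Haake and Kuś [3] studied Hamiltonians which are integrable on the four-dimensional phase spaces and appear chaotic on the six-dimensional ones. Sawicki and Kuś [4] used the Morales–Ramis theory to prove that
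$$H=3(s_{12}^2+s_{21}^2)+15(s_{13}s_{32}+s_{23}s_{31})\tag{1}$$
is not meromorphically integrable on one particular six-dimensional leaf. They asked about other leaves and other Hamiltonians. We know of no stronger analytic result for this model. An obstruction in the complex domain does not by itself show that the real motion is chaotic, or even that it lacks a real-analytic integral.

Here we prove chaos of the real motion on every six-dimensional leaf, with $3$ and $15$ replaced by arbitrary nonzero real numbers. This is sharp, since the remaining leaves and real couplings are integrable. We also treat complex couplings and more general Hamiltonians.

The proof uses the fact that near an extreme value of the hypercharge the system becomes an Euler top driving a classical spin. The idea of obtaining horseshoes from linear scattering along a separatrix goes back to Lerman [5]. Grotta Ragazzo [6] and Morales-Ruiz and Peris [7] related this scattering to monodromy and Galois groups, and Yagasaki and Yamanaka [8] treated heteroclinic connections. These works concern saddle-centres with two degrees of freedom. We prove the version needed here, in which the centre is replaced by a sphere. Sokolov and Wolf [9] studied the integrability of an analogous class of Hamiltonians on $\mathfrak{so}(4)$ and $\mathfrak{so}(3,1)$; see also [10].

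## 2 Chaos and nonintegrability of Hamiltonian systems

We collect the standard facts used below.

### 2.1 Horseshoes

A three-dimensional flow has a *horseshoe* if some Poincaré map has a compact hyperbolic invariant set on which it is conjugate to the full shift on two symbols. Horseshoes persist under $C^1$-small perturbations and force positive topological entropy. A horseshoe exists in either of the following situations [11, Ch. III]:

* The stable and unstable manifolds of a hyperbolic periodic orbit cross transversally along a homoclinic orbit.
* A Poincaré map takes two horizontal strips of a square onto two vertical strips and satisfies the cone conditions of Conley and Moser.

If the flow is analytic, a meromorphic first integral $f/g$ is constant near the horseshoe. Indeed, the horseshoe has a dense orbit, so it lies locally in a set $f=cg$ or $g=0$. In a section, it accumulates at each of its points along two transversal directions. Hence an analytic function vanishing on it vanishes there with all its derivatives, and is zero.

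### 2.2 Normally hyperbolic spheres

Consider an analytic family of vector fields on a four-manifold, with parameter $\varepsilon$. Suppose that for $\varepsilon=0$ there is an invariant two-sphere on which the flow is a rotation, with one contracting and one expanding normal direction. By Fenichel's theorems [12], the following persist for small $\varepsilon$: the sphere, its local stable and unstable manifolds, and the invariant foliations of these into fibres of mutually asymptotic points. They have any prescribed finite smoothness in all variables, including $\varepsilon$. Coordinates straightening them are called *Fenichel coordinates*.

### 2.3 The Morales–Ramis theorem

If a complex Hamiltonian system is Liouville integrable by meromorphic functions, then the Zariski closure of the monodromy group of the variational equation along any nonconstant solution has an abelian identity component [13].

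## 3 $\mathfrak{su}_3$ systems with conserved hypercharge

We identify $\mathfrak{su}_3^*$ with the traceless Hermitian matrices $X=(s_{ij})$. The Lie–Poisson equations are
$$\dot X=i[\nabla H,X],\qquad dH=\operatorname{tr}(\nabla H\,dX).\tag{2}$$
Other conventions only rescale or reverse time. A leaf consists of the matrices with given eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$, and it is six-dimensional when these are distinct. The leaf considered in [4] has $\lambda_2=0$.

Let $Y=s_{11}+s_{22}-2s_{33}$ be the hypercharge. Its flow is a circle action. If $\{H,Y\}=0$, fixing $H$ and $Y$ and dividing by this action gives the three-dimensional *reduced flow*.

**Definition 1.** We call $H$ *chaotic* on a six-dimensional leaf if all of the following hold:

1. The reduced flow has a horseshoe for a nonempty open set of values of $(H,Y)$.
2. The flow on the leaf has positive topological entropy.
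3. Every real-analytic first integral on the leaf is functionally dependent on $H$ and $Y$, and so is every meromorphic first integral commuting with $Y$.

**Theorem 1.** *Let $a,b$ be nonzero complex numbers such that $b^2\ne\pm4in^2a|a|$ for all odd integers $n$. Then*
$$H=a\,s_{12}^2+\bar a\,s_{21}^2+b\,s_{13}s_{32}+\bar b\,s_{23}s_{31}\tag{3}$$
*is chaotic on every six-dimensional leaf. In particular, for real $a,b$ and on any such leaf, $H$ is chaotic if $ab\neq0$. It is Liouville integrable if $ab=0$.*

To describe the general case, write
$$X=\begin{pmatrix}Y/6+M\cdot\sigma&v\\ v^*&-Y/3\end{pmatrix},\qquad M\in\mathbb R^3,\quad v\in\mathbb C^2,$$
where $\sigma$ denotes the Pauli matrices. The flow of $Y$ multiplies $v$ by a phase. Up to a multiple of the Casimir function $\operatorname{tr}X^2=2|M|^2+2|v|^2+Y^2/6$, every real polynomial of degree at most two commuting with $Y$ is therefore
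$$H=(l\cdot M)(l'\cdot M)+v^*Bv+(c+Yc')\cdot M+f(Y),\qquad B=b_0+\mathbf b\cdot\sigma.\tag{4}$$
Here the Casimir function was used to make the middle eigenvalue of the quadratic form in $M$ zero, so that the form factorizes. Its three eigenvalues are distinct exactly when $l\times l'\ne0$.

**Theorem 2.** *Let $c=c'=0$ and $l\times l'\neq0$. Assume that $\mathbf b$ does not belong to the plane lattice*
$$\tfrac14\big(\mathbb Z\,|l'|\,l+\mathbb Z\,|l|\,l'\big).\tag{5}$$
*If $\mathbf b$ is parallel to $l\times l'$, assume also $|b_0|\ne3|\mathbf b|$. Then (4) is chaotic on every six-dimensional leaf.*

**Theorem 3.** *Let $c,c'$ be arbitrary and $l\times l'\ne0$. Assume that either $\mathbf b$ is not in the plane of $l,l'$, or both of its coordinates in the basis $|l'|l,\ |l|l'$ are irrational. Then (4) is not meromorphically Liouville integrable on the complexification of any six-dimensional leaf.*

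Conjugation by a diagonal unitary matrix makes $a>0$ in (3) without changing $|a|$ or $b^2/a$. Then (3) is the case
$$l,l'=\sqrt{2a}\,(1,\mp1,0),\qquad b_0=0,\qquad \mathbf b=(\operatorname{Re}b,\operatorname{Im}b,0).\tag{6}$$
For (1), both coordinates in Theorem 3 equal $5/(4\sqrt2)$, so all three theorems apply to it.

## 4 Lie–Poisson equations near an extreme value of the hypercharge

Until Section 5.4 we take $c=c'=0$. We drop $f(Y)$, which does not affect the reduced flow. Put $H_0(M)=(l\cdot M)(l'\cdot M)$, $\Omega=\frac12\nabla H_0$ and
$$X-\lambda_3=\begin{pmatrix}A&v\\v^*&\varepsilon\end{pmatrix}.$$
Fixing $Y$ amounts to fixing $\varepsilon\ge0$, and (2) becomes
$$\dot A=i[\Omega\cdot\sigma,A]+i[B,vv^*],\qquad \dot v=i(\Omega\cdot\sigma-AB+\varepsilon B)v.\tag{7}$$
By homogeneity we may take $\lambda_1-\lambda_2=2$. Set
$$x=1+2\,\frac{\lambda_2-\lambda_3}{\lambda_1-\lambda_2}>1,\qquad\gamma=\sqrt{x^2-1}.$$
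The symmetry $X(t)\mapsto-X(-t)$ interchanges the two eigenvalue gaps. We thus have two choices of $x$ for each leaf. One of them is at least $3$, and they coincide only when both equal $3$.

Let $0<\varepsilon<\lambda_2-\lambda_3$. The largest eigenvalue of $A$ is at most $\lambda_1-\lambda_3$, so the value of $\operatorname{tr}A$ shows that $A>0$. The equation $\det(X-\lambda_3)=0$ reads $v^*A^{-1}v=\varepsilon$. Hence $v=\sqrt\varepsilon A^{1/2}\psi$ with $|\psi|=1$.

Now $X-\lambda_3=G^*G$ for the $2\times3$ matrix $G=(A^{1/2},\sqrt\varepsilon\,\psi)$. Thus $X$ lies on the leaf exactly when $GG^*$ has eigenvalues $x\pm1$, that is, when
$$A+\varepsilon\psi\psi^*=x+m\cdot\sigma,\qquad|m|=1 .$$
The level of $Y$ is therefore $S^2\times S^3$. Its quotient by the circle is $S^2\times S^2$, with coordinates $m$ and $K=\psi^*\sigma\psi$.

Writing (7) in terms of $v/\sqrt\varepsilon$ shows that the vector field on $S^2\times S^2$ is analytic in $\varepsilon$ up to $\varepsilon=0$. There $\dot\psi=i(\Omega\cdot\sigma-A^{1/2}BA^{1/2})\psi$, and $A^{1/2}BA^{1/2}=\mu+h\cdot\sigma$ with
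$$\mu=xb_0+\mathbf b\cdot m,\qquad h=(b_0+x\,\mathbf b\cdot m)\,m+\gamma\big(\mathbf b-(\mathbf b\cdot m)m\big).\tag{8}$$
The limiting system is an Euler top driving a spin,
$$\dot m=-2\Omega\times m,\qquad\dot K=2(h-\Omega)\times K.\tag{9}$$
Since $M=m-\varepsilon K/2$, the energy is
$$H=H_0(m)+\varepsilon\big(\mu+(h-\Omega)\cdot K\big)+O(\varepsilon^2).\tag{10}$$

Conjugation by the upper $SU(2)$ block rotates all vectors. Choose axes in which $l=(0,0,|l|)$ and $l'=(l'_1,0,l'_3)$ with $l_1'>0$, and put
$$p=|l\times l'|,\qquad\theta=\frac{2(b_1+ib_2)}p,\qquad\kappa=\frac{2b_3}p,\qquad\kappa_0=\frac{2b_0}p .$$
Define $\theta'$ in the same way, with $l$ and $l'$ exchanged.

The top has saddles $m_\pm=(0,\mp1,0)$, each with exponents $p$ and $-p$. On the circle $l\cdot m=0$ we have
$$m=(\cos\varphi,-\sin\varphi,0),\qquad\dot\varphi=p\cos\varphi .$$
Both halves of this circle are separatrices from $m_-$ to $m_+$. The two halves of $l'\cdot m=0$ lead back from $m_+$ to $m_-$.

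Let $\mu_\pm,h_\pm$ be the values of (8) at the saddles, and assume $h_\pm\ne0$. A hat will denote normalization to unit length. Note that $\mu_+=\mu_-$ exactly when $b_2=0$, and that in this case $|h_+|=|h_-|$.

Along a separatrix, the spin equation converges exponentially at each end to uniform rotation about $h_\pm$. Hence exactly one solution $K$ tends to $\hat h$ at the initial saddle.

**Definition 2.** A separatrix is *aligned* if this solution tends to $\pm\hat h$ at the final saddle. It is then called *direct* for the plus sign and *reversing* for the minus sign.

## 5 The proofs

### 5.1 The spin along the separatrices

In the moving frame $(m,\ e_3\times m,\ e_3)$, the spin equation on the circle $l\cdot m=0$ is
$$\cos\varphi\,\frac{dK}{d\varphi}=k\times K,\qquad k=\big(\kappa_0+x\operatorname{Re}(\theta e^{i\varphi}),\ \gamma\operatorname{Im}(\theta e^{i\varphi}),\ \gamma\kappa\big).\tag{11}$$
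With $\zeta=e^{i\varphi}$ this is the Fuchsian system
$$\frac{dK}{d\zeta}=\frac{-2i}{\zeta^2+1}\,k\times K,$$
whose monodromy lies in $SO(3,\mathbb C)$.

The residues at $\zeta=\pm i$ are the operators $\mp k(\pm i)\times$, with eigenvalues $0,\,i|k|,\,-i|k|$. The residue at $0$ is $-i\bar\theta\,(x,i\gamma,0)\times$. Since $x^2-\gamma^2=1$, its eigenvalues are $0,\pm\bar\theta$. Similarly, the exponents at infinity are $0,\pm\theta$.

**Lemma 1.** *If both halves of $l\cdot m=0$ are aligned, then one of the following holds:*

1. *$\theta\in\mathbb Z$, both halves are direct, and the monodromy at $\zeta=0$ is trivial.*
2. *$\theta\in\mathbb Z+\frac12$, and exactly one half is direct.*

*Proof.* If $\theta=0$, then $k$ is constant and the first case holds. Let $\theta\neq0$.

At each of $\zeta=\pm i$ there is a holomorphic solution with value $\hat k(\pm i)$, because no exponent there is a positive integer. The one at $-i$ is the solution of Definition 2 on both halves. By assumption it continues along each half to plus or minus the one at $i$.

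It is therefore holomorphic on $\mathbb C\setminus\{0\}$ up to sign, with moderate growth at $0$ and $\infty$. So it is a finite sum $K=\sum K_j\zeta^j$, where $j\in\mathbb Z$ if the two signs agree and $j\in\mathbb Z+\frac12$ otherwise.

Since $K$ is real on the unit circle, $K_{-j}=\overline{K_j}$. It is not constant, because no real unit vector is parallel to $(x,i\gamma,0)$. Its lowest exponent is thus nonzero and must equal $\pm\bar\theta$. This gives the assertions about $\theta$.

Suppose the signs agree. The monodromies at $0$ and $\infty$ are unipotent and fix the non-isotropic vector $K$. Its stabilizer is a torus, so they are trivial. The monodromies at $\pm i$ are then mutually inverse. They are rotations about $K$ through the purely imaginary angles $\mp2\pi i\,(k\cdot K)(\pm i)$. Hence $k\cdot K$ has the same value at both ends, and both halves are direct. ∎

To obtain all couplings in Theorem 1, we must also treat these resonant values of $\theta$.

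**Lemma 2.** *Let $\kappa_0=0$, let $\theta$ be real and nonzero, and let $\gamma^2\ge2$. If both halves of $l\cdot m=0$ are aligned, then $\kappa=0$ and $\theta$ is an odd integer.*

*Proof.* **Step 1: neither half is reversing.** Since $K'\perp k$, the angle between $K$ and $\hat k$ changes no faster than $\hat k$ moves. The curve $\hat k(\varphi)$ is the central projection of the ellipse $(x\theta\cos\varphi,\gamma\theta\sin\varphi,\gamma\kappa)$. It is a convex spherical curve, so its length is at most $2\pi$, with equality only for $\kappa=0$. Its two halves are mirror images of each other.

A reversal would therefore require $\kappa=0$ and the maximal rate of change throughout. Then $K$ stays in the plane of $\hat k$ and $\hat k'$, so its third component vanishes. By (11) this forces $K\parallel k$, and no reversal occurs.

By Lemma 1, $\theta$ is an integer $n$ and the monodromy at $0$ is trivial. After a rotation by $\pi$ about $e_3$ we may take $n>0$.

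**Step 2: an auxiliary system.** Use the local coordinate $s$ given by $\zeta=i\tanh(s/2)$. From now on primes denote $d/ds$. Put
$$S=\cos\varphi=-i/\sinh s,\qquad T=\sin\varphi=\coth s.$$
Then (11) is $K'=k\times K$ with $k=(xnS,\gamma nT,\gamma\kappa)$, and
$$(S^j)'=-jTS^j,\qquad(TS^j)'=(j+1)S^{j+2}-jS^j.\tag{12}$$

Regard vectors as imaginary complex quaternions. An invertible solution of $U'=\frac12kU$ gives the solutions $K=UK_0U^{-1}$, so its monodromy at $s=0$ is $\pm1$.

Since $e_3k(-s)e_3^{-1}=k(s)$, the function $W(s)=e_3U(-s)$ solves $W'=-\frac12kW$ and has the same monodromy. Hence all solutions $q=Uq_0W^{-1}$ of $q'=\frac12(kq+qk)$ are single-valued, and so meromorphic, at $0$. In terms of the scalar part $y$ and the vector part $P$ of $q$, this system is
$$y'=-k\cdot P,\qquad P'=yk.\tag{13}$$

Its exponents at $0$ are $-n,0,0,n$, and the eigenvector for $-n$ has $y\neq0$. So there is a solution with a pole of order $n$, attained by $y$.

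The system is invariant under $(y,P_1,P_2,P_3)(s)\mapsto(y,P_1,P_2,-P_3)(-s)$. We may therefore assume that $y,P_1,P_2$ have the parity of $n$ and $P_3$ has the opposite parity. As $1/S$ is an odd local coordinate, we can expand
$$y=\sum y_jS^j,\quad P_1=xnT\sum\alpha_jS^{j-1},\quad P_2=\gamma n\sum w_jS^j,\quad P_3=\gamma\kappa T\sum\beta_jS^{j-2},$$
with $j=n,n-2,\dots$. If $\kappa=0$, we omit $P_3$ and every expression containing $\beta$. By (12) and (13),
$$y_j=j\alpha_j-(j+1)\alpha_{j+2}=-jw_j=(j-1)\beta_j-j\beta_{j+2},\tag{14}$$
$$jy_j=x^2n^2\alpha_j+\gamma^2n^2w_j+\gamma^2\kappa^2\beta_{j+2}.$$

**Step 3: positivity.** Normalize $\alpha_n=1$, and let a tilde denote multiplication by $(-1)^{(n-j)/2}$. Eliminating $y_j,w_j$ and using $x^2-\gamma^2=1$, we get for $j\ge1$
$$(n^2-j^2)\tilde\alpha_j=(j+1)\Big(j+\frac{\gamma^2n^2}j\Big)\tilde\alpha_{j+2}+\gamma^2\kappa^2\tilde\beta_{j+2},\tag{15}$$
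$$(j-1)\tilde\beta_j=R_j:=j\tilde\alpha_j+(j+1)\tilde\alpha_{j+2}-j\tilde\beta_{j+2}.\tag{16}$$
If $\kappa=0$, then (15) gives $\tilde\alpha_j>0$ for $1\le j\le n$. For $\kappa\ne0$ we show by descending induction that, in the same range,
$$\tilde\alpha_j>0,\qquad0<R_j\le\tfrac32\,j\tilde\alpha_j .$$
This holds for $j=n$, where $R_n=n$. If it holds for $j+2$, then $0<\tilde\beta_{j+2}\le3\tilde\alpha_{j+2}$ by (16). Now (15) gives
$$j\tilde\alpha_j\ge\gamma^2(j+1)\tilde\alpha_{j+2}\ge2(j+1)\tilde\alpha_{j+2}.$$
Consequently $R_j\ge3(j+1)\tilde\alpha_{j+2}-3j\tilde\alpha_{j+2}>0$ and $R_j\le\frac32j\tilde\alpha_j$, as required.

If $n$ is even, (14) at $j=0$ gives $\alpha_2=0$. If $n$ is odd and $\kappa\ne0$, (16) at $j=1$ gives $R_1=0$. Both are contradictions. ∎

### 5.2 Construction of the horseshoe

For $\varepsilon=0$ the spheres $\{m_\pm\}\times S^2$ are as in Section 2.2, so they continue to invariant spheres $\Lambda_\pm$.

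Near $\Lambda_+$ take Fenichel coordinates $(\xi,\eta,K)$, with $\xi=l\cdot m$ and $\eta=l'\cdot m$ at $\varepsilon=0$. The stable manifold is $\xi=0$, the unstable manifold is $\eta=0$, and the new $K$ is constant on their fibres. The equations are
$$\dot\xi=\xi(p+g_1),\qquad\dot\eta=-\eta(p+g_2),\qquad\dot K=2h_+\times K+g_3,$$
where the $g_i$ vanish at $\xi=\eta=\varepsilon=0$. Since $H$ is constant on fibres, (10) gives
$$H=\varepsilon\big(\mu_++h_+\cdot K+O(\varepsilon)\big)+\xi\eta\,\big(1+O(\varepsilon)\big).\tag{17}$$

We work on the energy level $H=\varepsilon\mu_-$. For $\varepsilon\ll\delta^2\ll1$, the two entry sections $\eta=\pm\delta$ and the two exit sections $\xi=\pm\delta$ of this level are spheres parametrized by $K$. Let $z=\hat h_+\cdot K$, let $\vartheta$ be the longitude about $h_+$, and put
$$\Delta(z)=\mu_--\mu_+-|h_+|z,\qquad\nu=2|h_+|/p .$$

**Lemma 3.** *On a compact set where $\Delta\ne0$, the passage from entry to exit differs by $O(\delta+\varepsilon|\log\varepsilon|)$ in the $C^1$ norm from the twist*
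$$(z,\vartheta)\mapsto\Big(z,\ \vartheta+\nu\log\frac{\delta^2}{\varepsilon|\Delta(z)|}\Big).\tag{18}$$
*The exit section is the one for which $\xi\eta$ has the sign of $\Delta$.*

*Proof.* At entry, (17) gives the sign of $\xi$ and the $C^1$ estimate $\log|\xi|=\log(\varepsilon|\Delta|/\delta)+O(\varepsilon)$.

Use the variables $\log|\xi|$, $\log|\eta|$ and $K$, the last in the frame rotating with angular velocity $2h_+$. The vector field differs from the constant field $(p,-p,0)$ by terms which, with their first derivatives, are $O(|\xi|+|\eta|+\varepsilon)$.

During the passage $|\xi|$ grows exponentially to $\delta$ and $|\eta|$ decays exponentially from $\delta$. The time integral of the error terms is therefore $O(\delta+\varepsilon|\log\varepsilon|)$. Gronwall's inequality gives the same bound for the deviation of the flow and of its derivative from those of the constant field. The exit time for the constant field is $p^{-1}\log(\delta^2/(\varepsilon|\Delta|))$, and (18) follows. ∎

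The same holds near $\Lambda_-$, with $h_-,\mu_-$ in place of $h_+,\mu_+$.

Now fix $\delta$ and let $\varepsilon\to0$. The map along a separatrix, from an exit section to the next entry section, converges in $C^1$ to a rotation. Indeed, (9) transports $K$ by rotations, and the Fenichel coordinate on a fibre is a limit of such transports. The limiting rotation takes the initial axis $\mathbb Rh$ to the final one exactly when the separatrix is aligned. Changing $\delta$ only composes it with rotations about these two axes.

**Proposition.** *If $h_\pm\ne0$ and at least one of the four separatrices is not aligned, then the reduced flow has a horseshoe for an open set of values of $(H,Y)$.*

*Proof.* Exchanging $l$ and $l'$ if necessary, we may assume that this separatrix runs from $m_-$ to $m_+$.

The level $H=\varepsilon\mu_-$ meets $\Lambda_-$ in a hyperbolic periodic orbit $\Gamma$, which is $O(\varepsilon)$-close in $C^1$ to the equator $h_-\cdot K=0$. In the limit $\varepsilon\to0$, its unstable manifold follows our separatrix and meets the entry section at $m_+$ in a great circle $C^u$ other than the equator $z=0$. Its stable manifold meets each exit section at $m_+$ in a great circle $C^s$.

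Near a point where it crosses $z=0$, a great circle other than the equator is a graph $\vartheta(z)$ with $d\vartheta/dz$ even in $z$. We distinguish three cases.

*Case 1: $\mu_+\ne\mu_-$.* Then $\Delta\ne0$ near $z=0$. If the relevant $C^s$ is the equator, the image of $C^u$ under (18) crosses it transversally. Otherwise consider
$$\Phi(z)=\vartheta^u(z)-\vartheta^s(z)-\nu\log|\Delta(z)| .$$
Its derivative is not even, so $\Phi'(z_0)\ne0$ for some small $z_0$. There are arbitrarily small $\varepsilon$ with
$$\Phi(z_0)+\nu\log(\delta^2/\varepsilon)\in2\pi\mathbb Z.$$
For these $\varepsilon$, the twisted $C^u$ crosses $C^s$ transversally at $z_0$.

In both situations the two model curves are independent of $\delta$ and $\varepsilon$, up to a common rotation. Take first $\delta$ and then $\varepsilon$ small. By Lemma 3, $\Gamma$ has a transversal homoclinic orbit.

*Case 2: $\mu_+=\mu_-$ and some returning separatrix is not aligned.* Now $\Delta=-|h_+|z$. Choose the sign of $z$ so that orbits leave along that separatrix. Then $C^s$ is not the equator, and $\Phi'$ is unbounded as $z\to0$. The argument of Case 1 applies.

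*Case 3: $\mu_+=\mu_-$ and both returning separatrices are aligned.* By Lemma 1 one of them is direct. Choose the sign of $z$ so that orbits leave along it.

In the limit $z$ is preserved along this separatrix, and $|h_-|=|h_+|$. So the passage near $\Lambda_-$ adds the same twist and has the same sign of $\xi\eta$. The orbit thus goes round one of the four lunes bounded by the separatrices and returns to the entry section at $m_+$.

For suitable arbitrarily small $\delta$ and $\varepsilon$, and a suitable origin of longitude, the return map is therefore $C^1$-close, on compact subsets of the chosen open hemisphere, to
$$F(z,\vartheta)=\mathcal R\,(z,\ \vartheta-2\nu\log|z|).$$
Here $\mathcal R$ is a fixed rotation which does not preserve the equator.

Near a point where the equator crosses its image under $\mathcal R$, use the coordinates $u=z\circ\mathcal R^{-1}$ and $z$. Take a small square $|u|,|z|\le\rho$. As $z\to0$, the twisted longitude passes infinitely often through every value. So the square contains infinitely many horizontal strips, accumulating at $z=0$, which $F$ maps onto vertical strips.

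On these strips $F(u,z)=(z,Z(u,z))$, where $|\partial_uZ|\asymp1$ and $|\partial_zZ|\asymp1/|z|$. Two strips close enough to $z=0$ satisfy the cone conditions. They give a horseshoe for $F$ in a compact subset of the open hemisphere, and it persists for the true return map.

In every case the horseshoe persists for nearby values of $H$ and $Y$. ∎

### 5.3 Proofs of Theorems 1 and 2

Under the hypotheses of the Proposition, all of Definition 1 holds. The entropy on the leaf is positive because the reduced flow is a factor of the flow on a compact invariant subset. By Section 2.1, a meromorphic integral $F$ commuting with $Y$ satisfies $dF\wedge dH\wedge dY=0$ on an open set, and hence everywhere.

Now let $F$ be any real-analytic integral. Its Fourier components $F_j$ under the circle action are integrals, and $|F_j|^2$ commutes with $Y$. So $|F_j|^2$ is constant on each entry section, which is connected and consists of regular points of $(H,Y)$.

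Over such a section the circle bundle is the Hopf bundle $\psi\mapsto K$. For $j\ne0$, $F_j$ is a section of a nonzero power of this bundle. It must vanish somewhere, and therefore it vanishes over the whole entry section. Varying $\delta$, $\varepsilon$ and the energy, we see that $F_j$ vanishes on an open set. Thus $F=F_0$ commutes with $Y$ and depends on $H$ and $Y$.

It remains to check the hypotheses of the Proposition.

*Proof of Theorem 2.* By (8), $h_+$ or $h_-$ can vanish only if $\mathbf b\parallel l\times l'$ and $|b_0|=x|\mathbf b|$. Under our assumption, at least one of the two choices of $x$ avoids this. If all four separatrices were aligned, Lemma 1 would give $2\theta,2\theta'\in\mathbb Z$. Then $b_2=0$, and
$$\mathbf b=\tfrac12\big(\theta'\,|l'|\,l+\theta\,|l|\,l'\big)\tag{19}$$
would lie in the lattice (5). ∎

*Proof of Theorem 1.* Choose $x\ge3$, so that $\gamma^2\ge8$. By (6), $l\perp l'$, $p=4|a|$, $b_0=0$, and $\mathbf b$ is a vector of length $|b|$ in the plane of $l,l'$. Hence $h_\pm=\gamma\mathbf b\ne0$.

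Label $l,l'$ so that $\mathbf b$ is not parallel to $l$. Then $\theta$ is real and nonzero. By Lemma 2, some separatrix is not aligned unless $\mathbf b\perp l$ and $|b|/(2|a|)$ is an odd integer $n$. By (6), this exception means $b^2=\pm4in^2a|a|$. It never occurs for real couplings.

Finally, (7) shows that $|M|^2$ is an integral if $b=0$, and that $\mathbf b\cdot M$ is an integral if $a=0$. Both commute with $Y$. When $H\neq0$, their independence of $H$ and $Y$ follows from (10) and $M=m-\varepsilon K/2$. ∎

### 5.4 Proof of Theorem 3

By the definition of $\theta$ and by (19), neither $\theta$ nor $\theta'$ is a rational number.

On the complexified leaf, the set $v=v^*=0$, $s_{33}=\lambda_3$ is an invariant quadric $M\cdot M=r^2$. Along its orbits the variational equation has the block
$$\dot v=i(\Omega\cdot\sigma-AB)v,\qquad\Omega=\tfrac12\nabla_MH,$$
up to a scalar term which does not affect the monodromy in $PGL(2,\mathbb C)$.

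Consider the orbit of energy $E^2$, and rescale $M\to EM$, $t\to t/E$. As $E\to\infty$, the orbit and the block converge to
$$\mathcal C:\quad M\cdot M=0,\quad H_0(M)=1,\qquad\qquad\dot v=i\big(\tfrac12\nabla H_0\cdot\sigma-(M\cdot\sigma)B\big)v.\tag{20}$$
Since $H_0$ has distinct eigenvalues, $\mathcal C$ is a smooth elliptic curve with four points removed. At these points $M(t)$ has simple poles. The same is true for large $E$, with the same leading coefficients.

At the two poles with $l\cdot M=0$, the equations of motion give $M\sim(\pm i,-1,0)/(pt)$. The residues of the block there are triangular, with eigenvalues $\{\frac12,\ \theta-\frac12\}$ and $\{\frac12,\ -\bar\theta-\frac12\}$. At the other two poles $\theta'$ replaces $\theta$. In particular, the projective monodromy $g$ around any one pole is semisimple and of infinite order.

Suppose the system is integrable. By Section 2.3, the identity component of the Zariski closure of the projective monodromy group is the maximal torus containing $g$. So $g$ commutes with all its conjugates in that group. These relations pass to the limit $E=\infty$. Thus the monodromy of (20) preserves the pair of eigenlines of $g$.

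On $\mathcal C$ we have $(M\cdot\sigma)^2=0$, and hence
$$\frac d{dt}\big((M\cdot\sigma)v\big)=i(\Omega\cdot\sigma)(M\cdot\sigma)v.$$
So $L=\ker(M\cdot\sigma)$ is an invariant line field. It gives one eigenline of $g$. The other eigenline is then also preserved by the monodromy, and it defines a second invariant line field $L'$.

The exponent differences are not integers, so $L$ and $L'$ extend to each pole as distinct eigenlines of the residue. Therefore $(L,L')$ maps the compact curve holomorphically into the affine surface $(\mathbb P^1\times\mathbb P^1)\setminus\text{diagonal}$, and it must be constant. But $L$ is not constant, since $\mathcal C$ does not lie on a line. This contradiction proves the theorem. ∎

## 6 Conclusions and outlook

For real couplings, the integrability of the model is now settled on all leaves. It is integrable if the leaf is four-dimensional or a coupling vanishes. In every other case it has horseshoes, positive topological entropy and no additional analytic integral.

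Some exceptions in Theorems 1 and 2 are unavoidable. The case $n=1$ of (3) is equivalent to $H=2M_1M_3+v^*\sigma_3v$. With $J=|v_1+v_2|^2+YM_1$, equations (7) give
$$\dot M_3=-2M_2M_3,\qquad\dot J=2M_2J,$$
so $M_3J$ is a cubic integral. This is an $\mathfrak{su}_3$ counterpart of the case of Tsiganov and Goremykin on $\mathfrak{so}(3,1)$; see [9, Example 2]. We have not decided the non-real couplings with $n=3,5,\dots$, nor the general Hamiltonian with $\mathbf b$ in the lattice (5).

Our horseshoes lie near an extreme value of $Y$. Whether chaotic motion fills a set of positive volume, which is the property most relevant to level repulsion, remains open.
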